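\documentclass[final,3p,times]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\biboptions{numbers,sort&compress}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}

\begin{document}
\begin{frontmatter}
\title{Classification of regular excitations on the Jacobi elliptic periodic background for the $(n+1)$-dimensional generalized Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $N$-fold Darboux transformations of the Jacobi elliptic wave give nonsingular solutions of the $(n+1)$-dimensional generalized Kadomtsev--Petviashvili (gKP) equation with KP-II dispersion. The order $N$ is arbitrary, and the eigenfunctions may be any real-valued finite combinations of Lam\'e functions and their spectral derivatives, at real or complex spectral points. A solution that has no singularity at one instant is shown to be smooth and bounded for all time. After factors that only shift the seed are removed, this happens exactly when the data split into a bright and a dark totally nonnegative matrix and satisfy a parity condition. Consequently this class contains no lumps, no localized rogue waves and no bright--dark resonances. For modulus $0$, the result strengthens the Kodama--Williams regularity theorem: regularity at any single time forces total nonnegativity, with no genericity assumption.
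\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

Solitary waves in fluids and optical media often travel on a wave train rather than on a state of rest. For integrable equations, the Darboux transformation (DT) \cite{MS} describes such motion by explicit determinants. These determinants stand in a denominator, so the resulting formula describes a physical wave only if they have no real zeros. Deciding when this is so is usually harder than deriving the formula.

For the Korteweg--de Vries equation, solitons on a cnoidal wave go back to Kuznetsov and Mikhailov \cite{KM}; Hoefer, Mucalica and Pelinovsky analyzed the bright and dark breathers \cite{HMP}; Bertola, Jenkins and Tovbis obtained arbitrarily many of them by degenerating finite-gap solutions \cite{BJT}. In higher dimensions, Li, Yang, Sun and Wang \cite{LYSW} gave bright and dark breathers of the first and second order for the gKP equation \cite{XW}
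\begin{equation}\label{gkp}
(u_t+6\beta uu_{x_1}+\beta u_{x_1x_1x_1})_{x_1}+\gamma u_{x_2x_2}+\sum_{i=2}^n\sigma_iu_{x_1x_i}=0 .
\end{equation}
Their work is the starting point of this paper. As for their breathers, we take $\delta=\sqrt{\gamma/(3\beta)}$ real and nonzero, which is the KP-II case.

Many solutions of the KP equation on this background are known. Li and Zhang constructed Wronskians of Lam\'e functions of any order \cite{LZ}; Kakei derived them by DT \cite{Kakei}; Nakayashiki treated quasi-periodic backgrounds \cite{Nak}. Recently, Shi and Feng gave sufficient conditions for the regularity of Gram-type $N$-solitons \cite{SF}. Han, Huang, Li and Zhang showed, in a study of the modified KP equation, that every totally nonnegative matrix gives a regular KP solution when all spectral points are of bright type \cite{HHLZ}. To our knowledge, no necessary and sufficient condition for general $N$ has been found on the elliptic background.

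Necessary conditions are known in other settings. Dubrovin and Natanzon characterized the real regular solutions belonging to smooth spectral curves \cite{DN}. On the zero background, with real exponentials, Malanyuk showed that regularity in all times of the KP hierarchy forces total nonnegativity \cite{Mal}. Kodama and Williams proved, for generic real parameters, that regularity for all $(x,y,t)$ is enough, by analyzing the limit $t\to-\infty$ \cite[Theorem 12.1]{KW}. The analogous statement for the BKP equation is false \cite{HHL}. The question at a prescribed time, that is, for multisoliton potentials of the heat operator, was left open by Boiti, Pempinelli, Pogrebkov and Prinari \cite{BPPP}.

Our main result, Theorem \ref{main}, is a necessary and sufficient condition for regularity on the elliptic background. It covers every order $N$, all mixtures of bright and dark points, and complex and multiple points, and it assumes regularity at one time only. The proof uses no asymptotic analysis. We show that the data which are regular at a fixed time form a \emph{closed}, hence compact, subset of a Grassmannian. Compactness forces this set to be invariant under all commuting flows, and the invariance determines it.

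Sec.~\ref{sec2} recalls the Lax pair and the DT. Sec.~\ref{sec3} introduces the seed and proves that regularity persists in time. Sec.~\ref{sec4} solves the spectral problem by Lam\'e functions. Sec.~\ref{sec5} contains the classification, Sec.~\ref{sec6} treats the moduli $k=0$ and $k=1$, and Sec.~\ref{sec7} concludes.

\section{Lax pair and Darboux transformation}\label{sec2}

For a constant $c$, put
\[
x=x_1+c\beta t,\qquad y=-(x_2-\sigma_2t)/\delta,\qquad s=\beta t,\qquad \tilde x_i=x_i-\sigma_it\quad(i\ge3).
\]
Then $\partial_t+\sum_{i\ge2}\sigma_i\partial_{x_i}=\beta(\partial_s+c\partial_x)$, and \eqref{gkp} becomes
\begin{equation}\label{kp}
(u_s+cu_x+6uu_x+u_{xxx})_x+3u_{yy}=0 .
\end{equation}
The variables $\tilde x_i$ are only parameters, and we fix them until Sec.~\ref{sec53}.

Let $U(x)$ be a real analytic solution of $U'''+6UU'+cU'=0$ on $\R$. The Lax pair of \eqref{kp} at $u=U$ is
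\begin{equation}\label{lax}
\varphi_y=L\varphi,\quad \varphi_s=B\varphi,\qquad L=\partial_x^2+U,\quad B=-4\partial_x^3-(6U+c)\partial_x-3U',
\end{equation}
and $LB=BL$. We use the following classical result, in which $\Wr$ is the Wronskian in $x$.

\begin{Theorem}[Matveev; see \cite{MS}]\label{dt}
If $\varphi_1,\dots,\varphi_N$ are real solutions of \eqref{lax} and $W=\Wr[\varphi_1,\dots,\varphi_N]$, then $u=U+2\partial_x^2\ln|W|$ solves \eqref{kp} wherever $W\ne0$.
\end{Theorem}

For a nonzero real polynomial $Q$, let $\cE$ be the space of real solutions $f(x)$ of $Q(L)f=0$. It has dimension $2\deg Q$, consists of analytic functions, and is preserved by $L$ and $B$. Each $f\in\cE$ gives a solution $e^{yL+sB}f$ of \eqref{lax}, the exponential being that of a matrix. A subspace $V$ of some such $\cE$ is said to be of \emph{finite type}. For a basis $f_1,\dots,f_N$ of $V$ we set
\begin{equation}\label{uV}
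W_V(x,y,s)=\Wr[e^{yL+sB}f_1,\dots,e^{yL+sB}f_N],\qquad u_V=U+2\partial_x^2\ln|W_V| .
\end{equation}
A change of basis multiplies $W_V$ by a nonzero constant. For fixed $(y,s)$, $W_V$ is a Wronskian of independent analytic functions and so does not vanish identically in $x$. Hence every zero of $W_V$ is a double pole of $u_V$ in $x$.

\section{Jacobi elliptic seed solution and persistence of regularity}\label{sec3}

We take the seed of \cite{LYSW},
\begin{equation}\label{seed}
U(x)=-2k^2\sn^2(x,k),\qquad c=4(1+k^2),
\end{equation}
with $0\le k<1$ in this section. It has period $2K$, so the shift $(\cT f)(x)=f(x+2K)$ acts on $\cE$ and commutes with $L$ and $B$. In the compact Grassmannian $\mathrm{Gr}(N,\cE)$, consider the data that are regular at time zero,
\[
\cR=\{V:\ W_V(x,y,0)\ne0\ \text{for all }(x,y)\in\R^2\}.
\]
In general a limit of nonvanishing real functions may have zeros. The key observation is that equation \eqref{kp} prevents this here. The first step of the proof uses the test function device of Mitidieri and Pohozaev \cite{MP}.

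\begin{Proposition}\label{closed}
The set $\cR$ is closed.
\end{Proposition}

\begin{proof}
Let $V_j\in\cR$ converge to $V$. With convergent bases, $W_j=W_{V_j}$ converges to $W=W_V$ locally uniformly on $\R^3$, together with all derivatives. Suppose that $W$ vanishes at a point of the plane $s=0$. After translating the coordinates and $U$, we may take this point to be the origin. Choose $r,r'>0$ such that $W(\pm r,y,0)\ne0$ for $|y|\le r'$. Below, all functions are evaluated at $s=0$ on the rectangle $|x|\le r$, $|y|\le r'$, and $C$ denotes constants independent of $j$.

\textbf{Step 1: an $L^2$ bound.} The function $F=\ln|W_j|$ is smooth near the plane $s=0$. On the two sides $x=\pm r$, $F$ and its derivatives up to order four are bounded by $C$. Subtracting \eqref{kp} for $U$ from \eqref{kp} for $U+2F_{xx}$ gives $\Phi_{xx}=0$, where
\begin{equation}\label{Phi}
\Phi=6F_{xx}^2+(c+6U)F_{xx}+3F_{yy}+(F_s+F_{xxx})_x .
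\end{equation}
Thus $\Phi$ is affine in $x$ and bounded on the two sides, so $|\Phi|\le C$ on the rectangle.

Put $Y(y)=\int_{-r}^rF_{xx}^2\,dx$. Since $|F(\pm r,y)|\le C$, we have $\max_x|F|\le C+CY^{1/2}$. The function $\chi(y)=(r'^2-y^2)^4$ satisfies $\chi+|\chi''|\le C\chi^{1/2}$. Multiply \eqref{Phi} by $\chi$, integrate over the rectangle, and move both $y$-derivatives onto $\chi$. The last term of \eqref{Phi} contributes only bounded boundary values. We obtain
\[
6\int\chi Y\,dy\le C+C\int(\chi Y)^{1/2}dy\le C+C\Big(\int\chi Y\,dy\Big)^{1/2}.
\]
Hence $\int\chi Y\,dy\le C$. By Fatou's lemma,
\begin{equation}\label{L2}
\iint\chi\,\big(\partial_x^2\ln|W|\big)^2\,dx\,dy<\infty ,
\end{equation}
the integral being over the part of the rectangle where $W\neq0$.

\textbf{Step 2: a zero violates this bound.} Choose a basis $f_i$ of $V$ whose orders of vanishing at $x=0$ are $m_1<\dots<m_N$. Give $x$ weight $1$ and $y$ weight $2$. The operator $L$ lowers the order of vanishing by at most two, so every monomial in the Taylor series of $e^{yL}f_i=\sum_l y^lL^lf_i/l!$ has weight at least $m_i$. Therefore every monomial of $W$ has weight at least
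\[
d=m_1+\dots+m_N-N(N-1)/2 .
\]
The coefficient of $x^d$ is a nonzero multiple of $\prod_{i<i'}(m_{i'}-m_i)$, and $d\ge1$ because $W$ vanishes at the origin.

As $\varepsilon\to0^+$, the function $\varepsilon^{-d}W(\varepsilon x,\varepsilon^2y)$ thus converges locally uniformly, with derivatives, to a polynomial $\Pi$ such that $\Pi(x,0)$ is a nonzero multiple of $x^d$. At $(1,0)$ we have $\partial_x^2\ln|\Pi|=-d$. So there is a small disc about $(1,0)$ with the following property: for all small $\varepsilon$, on its image under $(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$ we have $W\ne0$ and $|\partial_x^2\ln|W||\ge1/(2\varepsilon^2)$. The area of this image is proportional to $\varepsilon^3$. The integral \eqref{L2} is therefore at least a positive constant times $\varepsilon^{-1}$ for all small $\varepsilon$, a contradiction.
\end{proof}

\begin{Theorem}\label{persist}
\begin{itemize}
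\item[\textbf{(i)}] Let $G\subset GL(\cE)$ be a connected Lie group whose elements commute with $L$ and $\cT$. Then $g\cR=\cR$ for all $g\in G$.
\item[\textbf{(ii)}] If $u_V$ has no singularity in one plane $s=s_0$, then $V\in\cR$. The solutions $u_V$, $V\in\cR$, are smooth and uniformly bounded on $\R^3$.
\item[\textbf{(iii)}] Fix a norm on $\bigwedge^N\cE$. There is a constant $C$ such that, for every basis of every $V\in\cR$,
\begin{equation}\label{lower}
\|f_1\wedge\dots\wedge f_N\|\le C\,|\Wr[f_1,\dots,f_N](0)| .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{proof}
\textbf{(i)} The set $\mathcal O=\{V: W_V(x,0,0)\ne0\text{ for }0\le x\le2K\}$ is open, and $V\in\cR$ if and only if $\cT^je^{yL}V\in\mathcal O$ for all $j\in\mathbb Z$ and $y\in\R$. By Proposition \ref{closed}, $\cR$ is a compact subset of $\mathcal O$. Hence $g\cR\subset\mathcal O$ for all $g$ in a symmetric neighborhood of the identity of $G$. For such $g$ and $V\in\cR$,
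\[
\cT^je^{yL}gV=g\,\cT^je^{yL}V\in g\cR\subset\mathcal O ,
\]
so $gV\in\cR$. This neighborhood generates $G$.

\textbf{(ii)} The hypothesis says that $e^{s_0B}V\in\cR$. By (i), $e^{sB}V\in\cR$ for all $s$. Moreover, $u_V(x+2Kj,y,s)=u_{V'}(x,0,0)$ with $V'=\cT^je^{yL+sB}V\in\cR$, and $u_{V'}(x,0,0)$ is a continuous function of $(x,V')$ on the compact set $[0,2K]\times\cR$.

\textbf{(iii)} The quotient $|\Wr[f_1,\dots,f_N](0)|/\|f_1\wedge\dots\wedge f_N\|$ depends only on $V$, and it is continuous and positive on $\cR$.
\end{proof}

\section{Solutions of the spectral problem by Lam\'e functions}\label{sec4}

Let $0<k<1$. The notation for theta functions is fixed in the Appendix. For $a$ outside the lattice $\Lambda=2K\mathbb Z+2\ii K'\mathbb Z$, put
\begin{equation}\label{psi}
\psi(x;a)=\frac{\Theta(x+a)}{\Theta(x)}e^{p(a)x},\qquad p(a)=-\frac{H'(a)}{H(a)} .
\end{equation}
Up to a constant factor, this is Hermite's solution $H(x+\alpha)e^{-xZ(\alpha)}/\Theta(x)$ of the Lam\'e equation \cite[Ch.~XXIII]{WW}, with $\alpha=a-\ii K'$. It satisfies
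\begin{equation}\label{eig}
L\psi=\lambda\psi,\quad B\psi=\Omega\psi,\qquad
\lambda(a)=\frac1{\sn^2a}-1-k^2,\quad \Omega(a)=-2\lambda'(a)=\frac{4\cn a\,\dn a}{\sn^3a}.
\end{equation}
The first equation is Hermite's. For the second, note that for generic $a$ the functions $\psi(x;\pm a)$ span an eigenspace of $L$ and have different multipliers under $\cT$. Hence $B\psi$ is a multiple of $\psi$. The factor is found by putting $x=0$ in $B\psi=-(4\lambda+c+2U)\psi_x+U'\psi$, and the identity extends to all $a$ by analyticity.

Shifting $a$ by a lattice vector multiplies $\psi$ by a nonvanishing holomorphic function of $a$, and $\overline{\psi(x;a)}=\psi(x;\bar a)$. We therefore regard $a$ as a point modulo $\Lambda$, and call it a \emph{real point} if $\bar a\equiv a$. There are two kinds:
\begin{itemize}
\item \emph{bright} points $a\in(0,2K)$, for which $\lambda\ge-k^2$;
\item \emph{dark} points $a=b+\ii K'$ with $b\in[0,2K)$, for which $-1-k^2\le\lambda\le-1$.
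\end{itemize}
Let $\cA$ be the real unital algebra of operators on $\cE$ generated by $L$ and $B$. A subspace preserved by $\cA$ is called \emph{invariant}.

\begin{Proposition}\label{module}
Let $n_a$ be the order of vanishing of $Q(\lambda(\cdot))$ at $a$. The functions $\partial_a^j\psi(x;a)$, $0\le j<n_a$, form a basis of $\cE\otimes\Cx$. Let $P$ run over the real points and the conjugate pairs of nonreal points with $n_a>0$, and write $n_P=n_a$. Put $\F_P=\R$ for a real point and $\F_P=\Cx$ for a pair. Then
\begin{equation}\label{decomp}
\cE=\bigoplus_P\cE_P,\qquad \cA=\prod_P\cA_P,\qquad \cA_P\cong\F_P[z]/(z^{n_P}),\qquad \cE_P\cong\cA_P\ \text{as a module}.
\end{equation}
\end{Proposition}

\begin{proof}
For a polynomial $r$ in two variables put $\tilde r(a)=r(\lambda(a),\Omega(a))$. By \eqref{eig},
\begin{equation}\label{jets}
r(L,B)\,\partial_a^j\psi=\partial_a^j(\tilde r\psi).
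\end{equation}
Since $\lambda$ differs from the Weierstrass function of $\Lambda$ by a constant, $\tilde r$ runs over all elliptic functions with poles only in $\Lambda$. Its jets at finitely many points can thus be prescribed arbitrarily. Real polynomials $r$ give all families of jets that are symmetric under conjugation.

Suppose that $j$ is the highest order of derivative at $a_0$ in a linear relation among the listed functions. Choose $\tilde r$ agreeing to high order with $(a-a_0)^j$ at $a_0$, and with $0$ at the other points. Applying $r(L,B)$ to the relation gives $\psi(x;a_0)\equiv0$, which is false. So the functions are independent. They are annihilated by $Q(L)$ and there are $2\deg Q$ of them, so they form a basis.

By \eqref{jets}, the summand belonging to $a_0$ is generated by its highest derivative, and it is annihilated exactly when $\tilde r$ vanishes to order at least $n_{a_0}$ at $a_0$. It is therefore the module $\Cx[z]/(z^{n_{a_0}})$ with $z=a-a_0$. Conjugation interchanges the summands at $a_0$ and $\bar a_0$, and passing to real elements gives \eqref{decomp}.
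\end{proof}

Thus the spaces of finite type are exactly those spanned by finitely many real-valued combinations of Lam\'e functions and their spectral derivatives. They include the data of the generalized DT with coalescing spectral parameters.

By \eqref{decomp}, the complexification of an invariant subspace $V_0$ is spanned by the $\partial_a^j\psi(x;a)$ with $0\le j<\mu(a)$, for some multiplicities $\mu(a)=\mu(\bar a)$. List its points with multiplicity as $\theta_1,\dots,\theta_l$. Using the above representatives for real points, and conjugate representatives for pairs, we have
\begin{equation}\label{theta}
\theta_1+\dots+\theta_l=x_0+\ii mK',\qquad x_0\in\R,
\end{equation}
where $m$ is the number of dark points in the list. Let $\cD f=\Wr[V_0,f]/\Wr[V_0]$ be the monic differential operator with kernel $V_0$; here $V_0$ stands for any of its bases. For $V_0=0$ we have $\cD=1$ and $x_0=m=0$.

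Write $S_m=\Theta$ for even $m$ and $S_m=H$ for odd $m$, and define the real functions
\[
\phi_m(x;a)=\frac{S_m(x+a)}{S_m(x)}e^{p(a)x},\qquad
\hat\phi_m(x;b)=\frac{S_{m+1}(x+b)}{S_m(x)}e^{-Z(b)x}.
\]
Fix parameters
\begin{equation}\label{order}
0<a_1<\dots<a_M<2K,\qquad 0\le b_1<\dots<b_{\hat M}<2K .
\end{equation}
For $I\subset\{1,\dots,M\}$ and $J\subset\{1,\dots,\hat M\}$ put $a_I=\sum_{i\in I}a_i$, $b_J=\sum_{j\in J}b_j$ and
\begin{equation}\label{rho}
\rho_{IJ}=\frac{\prod_{i<i'}H(a_{i'}-a_i)\prod_{j<j'}H(b_{j'}-b_j)\prod_{i,j}\Theta(a_i-b_j)}
{\big(\prod_iH(a_i)\prod_j\Theta(b_j)\big)^{|I|+|J|-1}}>0,
\end{equation}
where $i,i'\in I$ and $j,j'\in J$. The next proposition consists of real and confluent forms of the Frobenius--Stickelberger formula; compare \cite[Lemma 3.1]{LZ}, and \cite[Lemmas 2.6, 2.7]{HHLZ} for bright points. We give the proof because the signs matter.

\begin{Proposition}\label{FS}
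\begin{itemize}
\item[\textbf{(i)}] $\Wr[V_0]$ is a nonzero multiple of $e^{\kappa x}S_m(x+x_0)/\Theta(x)$ for some $\kappa\in\R$.
\item[\textbf{(ii)}] The function $\cD\,\partial_a^{\mu(a)}\psi(x;a)$ is a nonzero multiple of $\phi_m(x+x_0;a)$ at a bright point $a$, and of $\hat\phi_m(x+x_0;b)$ at a dark point $a=b+\ii K'$.
\item[\textbf{(iii)}] With indices in increasing order,
\begin{equation}\label{realFS}
\Wr\big[(\phi_m(x;a_i))_{i\in I},(\hat\phi_m(x;b_j))_{j\in J}\big]
=C\rho_{IJ}\frac{S_{m+|J|}(x+a_I+b_J)}{S_m(x)}\,e^{x\sum_Ip(a_i)-x\sum_JZ(b_j)},
\end{equation}
where the real constant $C\ne0$ depends only on $k$, $m$, $|I|$ and $|J|$.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $h(a,a')=H'(0)H(a'-a)/(H(a)H(a'))$. Then
\[
Z(w+a')-Z(w+a)+p(a')-p(a)=h(a,a')\frac{\Theta(w)\Theta(w+a+a')}{\Theta(w+a)\Theta(w+a')} .
\]
Indeed, for $a\not\equiv a'$ both sides are elliptic in $w$ and vanish at $w=\ii K'$, and their only poles are simple ones at $\ii K'-a'$ and $\ii K'-a$, with residues $1$ and $-1$. In terms of $\psi_\theta(x;a)=e^{p(a)x}\Theta(x+\theta+a)/\Theta(x+\theta)$, the identity reads
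\begin{equation}\label{step}
\big(\partial_x-\partial_x\ln\psi_\theta(x;a)\big)\psi_\theta(x;a')=h(a,a')\,\psi_{\theta+a}(x;a').
\end{equation}

Compose these first order operators for the points $\theta_1,\dots,\theta_l$, starting from $\theta=0$. The result is a monic operator of order $l$ that sends $\psi(x;a)$ to $\prod_ih(\theta_i,a)\,\psi_{x_0+\ii mK'}(x;a)$. The product vanishes to order exactly $\mu(a)$ at each point $a$. Differentiation in $a$ shows that the operator annihilates $V_0$, so it is $\cD$, and that it sends $\partial_a^{\mu(a)}\psi$ to a nonzero multiple of $\psi_{x_0+\ii mK'}(x;a)$. By Abel's formula, $\Wr[V_0]$ is a multiple of
\[
\prod_{i=1}^l\psi_{\theta_1+\dots+\theta_{i-1}}(x;\theta_i)=\frac{\Theta(x+x_0+\ii mK')}{\Theta(x)}e^{x\sum p(\theta_i)} .
\]
Let $\ee(w)=e^{\ii\pi w/2K}$, and let $\doteq$ denote equality up to a nonzero factor depending only on $k$ and $m$. From \eqref{half},
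\begin{gather*}
\Theta(w+\ii mK')\doteq\ee(-mw)S_m(w),\qquad p(b+\ii K')=-Z(b)+\ii\pi/2K,\\
\phi_m(x;a)=\ee(ma)\,\psi_{\ii mK'}(x;a),\qquad
\hat\phi_m(x;b)\doteq\ee((m+1)b)\,\psi_{\ii mK'}(x;b+\ii K').
\end{gather*}
This proves (i) and (ii).

Induction on \eqref{step} gives, for arbitrary points $\alpha_1,\dots,\alpha_r$,
\[
\Wr[\psi_\theta(x;\alpha_1),\dots,\psi_\theta(x;\alpha_r)]
=\prod_{i<i'}h(\alpha_i,\alpha_{i'})\,\frac{\Theta(x+\theta+\sum\alpha_i)}{\Theta(x+\theta)}e^{x\sum p(\alpha_i)} .
\]
Apply this with $\theta=\ii mK'$ to the points $a_i$ and $b_j+\ii K'$, and use
\[
h(a,b+\ii K')\doteq\ee(a)\frac{\Theta(a-b)}{H(a)\Theta(b)},\qquad
h(b+\ii K',b'+\ii K')\doteq\ee(b+b')\frac{H(b'-b)}{\Theta(b)\Theta(b')} .
\]
The total power of $\ee(a_i)$ is $m+|J|-(m+|J|)=0$. That of $\ee(b_j)$ is $(m+1)+(|J|-1)-(m+|J|)=0$, and that of $\ee(x)$ is $|J|-|J|=0$. What remains is \eqref{realFS}. The constant is real because all other factors are.
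\end{proof}

\section{Regular breather waves on the Jacobi elliptic periodic background}\label{sec5}

Let $G$ be the identity component of the group of invertible elements of $\cA$. By Theorem \ref{persist}(i), $G$ preserves $\cR$.

\subsection{Exclusion of complex and multiple spectral points}

\begin{Proposition}\label{exclude}
Let $V\in\cR$, and let $V_0$ be the largest invariant subspace contained in $V$. In $\cE/V_0=\bigoplus_P\bar\cE_P$, the components of $\bar V=V/V_0$ at nonreal pairs vanish, and its components at real points are annihilated by $z$. Consequently, $\cD V$ consists of real combinations of finitely many functions $\phi_m(x+x_0;a_i)$ and $\hat\phi_m(x+x_0;b_j)$.
\end{Proposition}

\begin{proof}
Let $e_P$ be the unit of $\cA_P$, and fix $P$ with $e_P\bar V\ne0$. Let $\nu\ge0$ be the largest integer such that $R=z^\nu e_P$ does not annihilate $\bar V$. Then $R\bar V$ lies in
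\[
\ell=\{f\in\bar\cE_P: zf=0\},
\]
which is an invariant subspace of dimension one over $\F_P$. Suppose, contrary to the claim, that $\nu\ge1$ or $\F_P=\Cx$. Then $g_w=1+wR$ belongs to $G$ for all $w\in\F_P$, with the single exception $w=-1$ when $\nu=0$.

Let $\mathbf v_0$ be the exterior product of a basis of $V_0$, let $f_1,\dots,f_r$ complete this basis to one of $V$, and put
\[
\mathbf v(w)=\mathbf v_0\wedge g_wf_1\wedge\dots\wedge g_wf_r .
\]
This vector represents $g_wV$ whenever $g_w\in G$. Since $\dim_\R\ell\le2$, it is a polynomial of degree at most two in the real coordinates of $w$. Its quadratic part is $|w|^2$ times a fixed vector, because $w\zeta\wedge w\zeta'=|w|^2\zeta\wedge\zeta'$ for $\zeta,\zeta'\in\ell$.

As $W_V(0,0,0)\ne0$, each $f\in\cE$ has the same derivatives of order less than $N$ at $x=0$ as a unique element of $V$. This defines a projection $\cE\to V$, which induces a projection $\varpi:\cE/V_0\to\bar V$. The Wronskian at $x=0$ of the factors of $\mathbf v(w)$ is $W_V(0,0,0)D(w)$, where
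\[
D(w)=\det\nolimits_{\bar V}(1+\varpi wR)=\det\nolimits_{\ell}(1+wR\varpi)
\]
and the determinants are over $\R$. Since $g_wV\in\cR$, inequality \eqref{lower} gives
\begin{equation}\label{vw}
0<\|\mathbf v(w)\|\le C|D(w)|\qquad\text{whenever }g_w\in G .
\end{equation}

If $\F_P=\R$, then $D(w)=1+\alpha w$ has no real zero, so $\alpha=0$. The polynomial $\mathbf v(w)$ is then bounded, hence constant.

If $\F_P=\Cx$, write the real linear map $R\varpi$ of $\ell\cong\Cx$ as $\zeta\mapsto\alpha\zeta+\alpha'\bar\zeta$. Then
\[
D(w)=|1+\alpha w|^2-|\alpha'w|^2 .
\]
Suppose $\alpha'\ne0$. Then $D$ is negative at $w=-1/\alpha$, or for large $w$ if $\alpha=0$, while $D(0)=1$. The zeros of $D$ thus separate the plane, whereas \eqref{vw} allows at most one. So $\alpha'=0$. If also $\alpha=0$, then $\mathbf v(w)$ is constant as before. Otherwise the zero $-1/\alpha$ must be the exceptional value $-1$, and $\|\mathbf v(w)\|\le C|1+w|^2$. The Taylor expansion of $\mathbf v$ at $w=-1$ then has only its quadratic part, so $\mathbf v(w)=|1+w|^2\mathbf v(0)$.

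In every case $g_wV=V$ for small $w$. Hence $wR\bar V\subset\bar V$ for all $w\in\F_P$, and so $\ell\subset\bar V$. This contradicts the maximality of $V_0$.

At a real point $a$, the line $\ell$ is spanned by a multiple of the class of $\partial_a^{\mu(a)}\psi$. The last assertion therefore follows from Proposition \ref{FS}(ii), since $\cD$ has real coefficients.
\end{proof}

\subsection{Bright and dark breather waves of arbitrary order}

A real matrix is called \emph{totally nonnegative} if it has full row rank and all its maximal minors $\Delta_I$ are nonnegative. A matrix without rows is allowed, and its only maximal minor is $\Delta_\emptyset=1$. For parameters \eqref{order}, define the real phases
\begin{align*}
\xi_i&=p(a_i)(x+x_0)+\lambda(a_i)y+\Omega(a_i)s,\\
\hat\xi_j&=-Z(b_j)(x+x_0)-(1+k^2\cn^2b_j)\,y-4k^2\sn b_j\cn b_j\dn b_j\,s .
\end{align*}
The coefficients of $y$ and $s$ in $\hat\xi_j$ are $\lambda(b_j+\ii K')$ and $\Omega(b_j+\ii K')$. Put $\xi_{IJ}=\sum_I\xi_i+\sum_J\hat\xi_j$.

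\begin{Proposition}\label{signs}
Let $V$ be of finite type and let $V_0\subset V$ be any invariant subspace. Suppose that $\cD V$ is the row space of a real matrix $\Gamma$ of full row rank, with respect to the functions
\begin{equation}\label{list}
\phi_m(x+x_0;a_1),\dots,\phi_m(x+x_0;a_M),\ \hat\phi_m(x+x_0;b_1),\dots,\hat\phi_m(x+x_0;b_{\hat M}).
\end{equation}
Then $V\in\cR$ if and only if $\Gamma$ is row equivalent to
\begin{equation}\label{block}
\begin{pmatrix}A&0\\0&\hat A\end{pmatrix},
\end{equation}
where $A$ and $\hat A$ are totally nonnegative, of sizes $N_1\times M$ and $N_2\times\hat M$, and $m+N_2$ is even.
\end{Proposition}

\begin{proof}
Enlarge $\cE$ if necessary. By Proposition \ref{FS}(ii), the function in \eqref{list} that belongs to the point $P$ is $\cD f_P$ for some $f_P\in\cE_P$ with $zf_P\in V_0$. Thus $V$ is spanned by $V_0$ and the functions $\sum_P\Gamma_{rP}f_P$. Modulo $V_0$, the operator $e^{yL+sB}$ multiplies $f_P$ by $e^{y\lambda(P)+s\Omega(P)}$. Now use the identity $\Wr[V_0,f_1,f_2,\dots]=\Wr[V_0]\Wr[\cD f_1,\cD f_2,\dots]$, the Cauchy--Binet formula and Proposition \ref{FS}. They give
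\begin{equation}\label{expand}
W_V=\frac{e^{\eta}}{\Theta(x)}\sum_{I,J}C_{|J|}\,\Delta_{IJ}(\Gamma)\,\rho_{IJ}\,S_{m+|J|}(x+x_0+a_I+b_J)\,e^{\xi_{IJ}} .
\end{equation}
Here $\eta$ is a real linear form in $(x,y,s)$, the $C_{|J|}$ are nonzero real constants, and $\Delta_{IJ}$ is the maximal minor with bright columns $I$ and dark columns $J$.

Let $V\in\cR$ and $\Delta_{IJ}(\Gamma)\ne0$. Let $g_w\in G$, $w\ge1$, multiply $\cE_P$ by $w$ for the points of $I$ and $J$, and fix the other summands. It multiplies the corresponding columns of $\Gamma$ by $w$. As $w\to\infty$, the space $g_wV\in\cR$ converges to the span of $V_0$ and the $f_P$ for these points. This limit lies in $\cR$ by Proposition \ref{closed}, and its Wronskian is a multiple of the single term $(I,J)$ of \eqref{expand}. Since $H$ has real zeros, $m+|J|$ must be even.

Furthermore, the sum \eqref{expand} for $g_wV$, evaluated at the origin, is continuous and nonzero for $w\geq1$, and the term $(I,J)$ dominates for large $w$. Hence all nonzero numbers $C_{|J|}\Delta_{IJ}(\Gamma)$ have the sign of $W_V(0,0,0)$. This is the usual dominance argument for the KP hierarchy, which Theorem \ref{persist} has made available at a fixed time.

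Any two column bases of a matrix are joined by a chain of column bases in which each step exchanges one column. Such a step changes $|J|$ by at most one, so by the parity just proved it does not change $|J|$. Thus $|J|=N_2$ and $|I|=N_1$ are the same for all nonzero minors. It follows that the bright columns have rank $N_1$ and the dark columns have rank $N_2$. The row space has dimension $N_1+N_2$ and lies in the direct sum of its two projections, so it equals that sum. This gives the form \eqref{block}.

Now all nonzero products $\Delta_I(A)\Delta_J(\hat A)$ have one sign. After changing the sign of a row in each block if necessary, both blocks are totally nonnegative.

Conversely, under the stated conditions every nonzero term of \eqref{expand} contains the factor $\Theta>0$ and the same constant $C_{N_2}$. All these terms have one sign, so $W_V$ never vanishes.
\end{proof}

\begin{Theorem}\label{main}
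Let $0<k<1$, and let $V$ be a space of finite type of any dimension $N$. The following are equivalent.
\begin{itemize}
\item[\textbf{(a)}] At some time $s_0$, the solution $u_V$ has no singularity in the $(x,y)$-plane.
\item[\textbf{(b)}] The solution $u_V$ is smooth and bounded on $\R^3$.
\item[\textbf{(c)}] Let $V_0$ be the largest invariant subspace of $V$, with $\cD$, $x_0$, $m$ as in Sec.~\ref{sec4}. Then, for some parameters \eqref{order}, $\cD V$ has a basis
\[
\sum_{i=1}^MA_{ri}\,\phi_m(x+x_0;a_i)\quad(1\le r\le N_1),\qquad
\sum_{j=1}^{\hat M}\hat A_{rj}\,\hat\phi_m(x+x_0;b_j)\quad(1\le r\le N_2),
\]
where $A$ and $\hat A$ are totally nonnegative and $m+N_2$ is even.
\end{itemize}
In this case
\begin{equation}\label{tau}
u_V=2\Big(\frac EK-1\Big)+2\partial_x^2\ln\tau,\qquad
\tau=\sum_{|I|=N_1,\ |J|=N_2}\Delta_I(A)\Delta_J(\hat A)\,\rho_{IJ}\,\Theta(x+x_0+a_I+b_J)\,e^{\xi_{IJ}} .
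\end{equation}
Every choice of $x_0\in[0,2K)$, of parameters \eqref{order} and of totally nonnegative $A$, $\hat A$ in \eqref{tau} gives such a solution.
\end{Theorem}

\begin{proof}
By Theorem \ref{persist}(ii), both (a) and (b) are equivalent to $V\in\cR$. By Propositions \ref{exclude} and \ref{signs}, so is (c). Formula \eqref{tau} follows from \eqref{expand} and \eqref{UTheta}.

For the last assertion, let $V_0$ have the single dark point $x_0+\ii K'$ if $N_2$ is odd. If $N_2$ is even, let it have the single bright point $x_0$, or put $V_0=0$ when $x_0=0$. Let $V$ be spanned by $V_0$ and the functions $\sum_P\Gamma_{rP}f_P$, with $\Gamma$ given by \eqref{block}, and apply Proposition \ref{signs} and \eqref{expand}.
\end{proof}

\subsection{Consequences for the wave dynamics}\label{sec53}

$\bullet$ \textbf{Bright and dark breathers.} For $N_1=1$, $M=2$, $N_2=0$ and positive entries, \eqref{tau} is a bright line breather. For $N_1=0$, $N_2=1$, $\hat M=2$ it is a dark one. They are independent of $y$ when $a_1+a_2=2K$, respectively $b_1+b_2=2K$, and are then the breathers of \cite{HMP}. This is the case $\omega_2=0$ of \cite{LYSW}. For $\omega_2\ne0$, the two Lam\'e functions added in \cite{LYSW} belong to different values $\lambda_\pm$ of the parameter in the Lax pair used there; in \eqref{tau}, dependence on $y$ comes instead from choosing the two points independently.

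$\bullet$ \textbf{The ordinary DT.} Proposition \ref{signs} with $V_0=0$ is an explicit test for $N$ combinations of Lam\'e functions at real points. After row reduction, each combination must be purely bright or purely dark, the number of dark ones must be even, and both matrices must be totally nonnegative. Thus bright and dark breathers may coexist, and each family may resonate within itself. Any coupling of a bright point to a dark point that survives row reduction produces a singularity at every time.

$\bullet$ \textbf{The remaining space variables.} The space $V$ may depend on $\tilde x_3,\dots,\tilde x_n$, and Theorem \ref{main} applies to each of their values. Suppose that, as in \cite{LYSW}, the Lam\'e functions are multiplied by factors $\exp(\sum_{i\ge3}\omega_i\tilde x_i)$, with constants $\omega_i$ that depend on the point and respect conjugation. These factors act as elements of $G$. By Theorem \ref{persist}, absence of singularities on a single $(x_1,x_2)$-plane then implies that the solution of \eqref{gkp} is smooth and bounded on $\R^{n+1}$.

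$\bullet$ \textbf{Lumps and rogue waves.} For other equations these arise from complex or multiple spectral points. Here no nontrivial regular solution is localized in the plane, even for an instant.

\begin{Corollary}\label{nolump}
Suppose that at some time $s_0$ the solution $u_V$ is nonsingular, and that $u_V(x,y,s_0)-U(x+x_*)\to0$ as $x^2+y^2\to\infty$ for some $x_*\in\R$. Then $u_V\equiv U(x+x_*)$ on $\R^3$.
\end{Corollary}

\begin{proof}
At $s=s_0$, write the nonzero terms of $\tau$ in \eqref{tau} as $\tau_\nu=c_\nu e^{p_\nu x+\lambda_\nu y}\Theta(x+\vartheta_\nu)$ with $c_\nu>0$, and put $w_\nu=\tau_\nu/\tau$. By \eqref{UTheta} and the periodicity of $\Theta$,
\begin{align*}
\frac12\int_{-2K}^{2K}(2K-|r|)\big[u_V(x+r,y,s_0)-U(x+r+x_*)\big]dr
&=\ln\frac{\tau(x+2K)\,\tau(x-2K)}{\tau(x)^2}\\
&=\ln\sum_{\nu,\nu'}w_\nu w_{\nu'}\cosh\big(2K(p_\nu-p_{\nu'})\big).
\end{align*}
If the $p_\nu$ are not all equal, then for each $y$ there is an $x$ at which the terms with the largest $p_\nu$ have total weight $1/2$. There the right side exceeds a positive constant independent of $y$, which contradicts the decay as $y\to\infty$.

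So the $p_\nu$ are equal and $u_V$ has period $2K$ in $x$. The decay now forces $u_V=U(x+x_*)$ at $s_0$. Hence the periodic functions $\sum c_\nu\Theta(x+\vartheta_\nu)$ and $\Theta(x+x_*)$ are proportional. Their zeroth and first Fourier coefficients give $\sum c_\nu e^{\ii\pi\vartheta_\nu/K}=e^{\ii\pi x_*/K}\sum c_\nu$, so $\vartheta_\nu\equiv x_*$ modulo $2K$ for all $\nu$. Therefore $\tau$ is $e^{p_\nu x}\Theta(x+x_*)$ times a function of $(y,s)$.
\end{proof}

\section{Degenerate solutions}\label{sec6}

$\bullet$ \textbf{Case $k=0$.} Here $U=0$, $L=\partial_x^2$ and $B=B_0=-4\partial_x^3-4\partial_x$. The spaces of finite type are all finite-dimensional spaces of real exponential polynomials, with complex exponents allowed.

\begin{Theorem}\label{zero}
For $k=0$, conditions \textbf{(a)} and \textbf{(b)} of Theorem \ref{main} are equivalent to the following one. There is a monic real polynomial $Q_0$ such that $\ker Q_0(\partial_x)\subset V$ and $Q_0(\partial_x)V$ has a basis $\sum_iA_{ri}e^{\kappa_ix}$, with real $\kappa_1<\dots<\kappa_M$ and totally nonnegative $A$.

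Moreover, for arbitrary real $\kappa_1<\dots<\kappa_M$ and any real $N\times M$ matrix $A$ of rank $N$, the function
\begin{equation}\label{KWtau}
\sum_{|I|=N}\Delta_I(A)\prod_{i<i'\in I}(\kappa_{i'}-\kappa_i)\,\exp\sum_{i\in I}(\kappa_ix+\kappa_i^2y)
\end{equation}
has no zero in $\R^2$ if and only if all nonzero $\Delta_I(A)$ have the same sign.
\end{Theorem}

\begin{proof}
Proposition \ref{closed} and Theorem \ref{persist} include $k=0$, with $2K=\pi$. Let $\cA$ now be the algebra generated by $\partial_x$, which commutes with $L$ and $\cT$. Then \eqref{decomp} is the primary decomposition of $\ker Q(\partial_x^2)$, and the real points are the real exponents. The invariant subspaces are the spaces $V_0=\ker Q_0(\partial_x)$. For them $\cD=Q_0(\partial_x)$, and $\Wr[V_0]$ is an exponential.

The first assertion of Proposition \ref{exclude} was proved from \eqref{decomp} and Theorem \ref{persist} alone. So for $V\in\cR$ and maximal $V_0$, the space $\cD V$ consists of combinations of real exponentials. For any $V_0\subset V$ with this property, the Cauchy--Binet formula shows that $W_V(x,y,0)$ is a constant times an exponential times \eqref{KWtau}, with $A$ the coefficient matrix of $\cD V$. If $V\in\cR$, the dominance argument in Proposition \ref{signs} shows that the nonzero minors have one sign. The converse is clear. The choice $V_0=0$ gives the second assertion.
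\end{proof}

The second assertion gives the necessary condition sought in \cite{BPPP}. It also implies the regularity theorem of \cite{KW}, with any single time in place of all times and with no genericity assumption.

$\bullet$ \textbf{Case $k=1$.} The seed $U=-2\tanh^2x$ is not periodic, but this case reduces to the previous one. The operator $\cD_1=\partial_x-\tanh x$ has kernel $\R\cosh x$ and satisfies
\[
L\cD_1=\cD_1(\partial_x^2-2),\qquad B\cD_1=\cD_1(B_0+8\partial_x),
\]
as one checks on the functions $e^{\kappa x}$. If $Q(L)V=0$, the $(N+1)$-dimensional space $\tilde V=\cD_1^{-1}V$ is annihilated by $(\partial_x^2-1)Q(\partial_x^2-2)$, so it consists of exponential polynomials. From $\Wr[\cosh x,f_1,\dots,f_N]=\cosh x\,\Wr[\cD_1f_1,\dots,\cD_1f_N]$ we get
\[
u_V(x,y,s)=-2+u_{\tilde V}(x+8s,y,s),
\]
where $u_{\tilde V}$ is formed with $k=0$. Hence $u_V$ is nonsingular at one time if and only if it is smooth and bounded for all time, and this holds exactly when $\tilde V$ satisfies the condition of Theorem \ref{zero}.

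\section{Conclusions and Discussions}\label{sec7}

For KP-II dispersion and every modulus $0\le k\le1$, we have classified the nonsingular solutions of the gKP equation obtained from the Jacobi elliptic seed by a DT with real eigenfunctions of finite type. On the periodic background they are exactly the bright--dark solutions \eqref{tau}. Every other solution in this class is singular at every time, so none of them develops a singularity from smooth initial data. Complex and multiple spectral points yield no additional regular waves.

The classification does not cover $\beta\gamma<0$, where the reality conditions differ and lumps on the elliptic background do occur \cite{SF}. Nor does it cover continuous superpositions of Lam\'e functions. Step 1 of Proposition \ref{closed} does not depend on the sign of $u_{yy}$, and Theorem \ref{persist} uses only the periodicity and analyticity of the stationary seed. It is therefore natural to ask whether the method also classifies regular KP-I solutions, and regular solutions on finite-gap backgrounds of higher genus.

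\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

We collect the standard facts used above \cite[Chs.~XXI, XXII]{WW}. Let $K$ and $E$ be the complete elliptic integrals of modulus $k\in(0,1)$, let $K'=K(\sqrt{1-k^2})$ and $q=e^{-\pi K'/K}$, and put
\[
\Theta(w)=1+2\sum_{j\ge1}(-1)^jq^{j^2}\cos\frac{j\pi w}{K},\qquad
H(w)=\sqrt k\,\sn(w,k)\,\Theta(w),\qquad Z=\frac{\Theta'}{\Theta}.
\]
The entire functions $H$ and $\Theta$ have only simple zeros, located at $\Lambda$ and $\ii K'+\Lambda$ respectively. The function $\Theta$ is even, has period $2K$ and is positive on $\R$. The function $H$ is odd, changes sign under $w\mapsto w+2K$ and is positive on $(0,2K)$. With $\ee(w)=e^{\ii\pi w/2K}$,
\begin{equation}\label{half}
\Theta(w+\ii K')=\ii q^{-1/4}\ee(-w)H(w),\qquad H(w+\ii K')=\ii q^{-1/4}\ee(-w)\Theta(w).
\end{equation}
Finally, $Z'=\dn^2-E/K$ gives
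\begin{equation}\label{UTheta}
U(x)=2\Big(\frac EK-1\Big)+2\partial_x^2\ln\Theta(x).
\end{equation}

\end{document}
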